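\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cS{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\SHom}{SHom}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tv}{\widetilde v}
\newcommand{\tp}{\widetilde p}
\newcommand{\tR}{\widetilde R}

\begin{document}

\title[Steady Euler flows of prescribed topology]{Steady 3d Euler flows of prescribed topology via striped Mikado displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

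\begin{abstract}
We give a short, self-contained proof of a theorem of Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas: every smooth solenoidal field on~$\TT^3$ is conjugate, through a volume-preserving H\"older homeomorphism, to a H\"older continuous steady Euler flow that has the same zeros and a unique most regular flow. Each step of the iteration consists of one pushforward by the time-one map of a Mikado-type field, whose tubes carry stripes parallel to the current velocity. The uniqueness of the flow follows from a commutator estimate that is independent of the construction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical question in topological hydrodynamics~\cite{AK,Mo} asks which patterns of stream lines occur among the solutions of the steady Euler equations
\[
v\cdot\nabla v+\nabla p=0\,,\qquad \Div v=0
\]
on $\TT^3:=(\RR/\ZZ)^3$. For classical solutions there are obstructions: Cieliebak and Volkov~\cite{CV} showed that some smooth solenoidal fields are not diffeomorphic to any smooth steady state. Bounded weak solutions are abundant, by the work of Choffrut and Sz\'ekelyhidi~\cite{CS}, but that construction gives no information about stream lines.

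Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite{EPP} proved that the obstructions disappear in the class of H\"older continuous solutions. The purpose of this paper is to give a much simpler proof of their theorem.

\subsection{Main result}

A continuous field $v$ on $\TT^3$ is a \emph{weak steady Euler flow} if $\Div v=0$ in the sense of distributions and $\int_{\TT^3}v_iv_j\,\partial_iw_j\,dx=0$ for all smooth solenoidal~$w$. As its trajectories need not be unique, we use the following notion from~\cite{EPP}.

\begin{definition*}
A \emph{flow} of a continuous solenoidal field $v$ is a one-parameter group $X_t$ of volume-preserving homeomorphisms of~$\TT^3$, of class $C^1_{\rm loc}(\RR,C^0(\TT^3,\TT^3))$, with $X_0=\Id$ and $\partial_tX_t=v\circ X_t$.
\end{definition*}

We write $\SDiff(\TT^3)$ for the smooth volume-preserving diffeomorphisms, $\SHom^\tau(\TT^3)$ for the volume-preserving homeomorphisms that are $C^\tau$ together with their inverses, and $\phi_*v:=(D\phi\,v)\circ\phi^{-1}$ for the pushforward.

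\begin{theorem}\label{T.main}
For each $\tau\in(1/\sqrt2,1)$ there is $\alpha>0$ with the following property. Let $v_0\in C^\infty(\TT^3,\RR^3)$ be solenoidal, with flow $X^0_t$, and let $\epsilon>0$. Then one can find a weak steady Euler flow $v\in C^\alpha(\TT^3,\RR^3)$, diffeomorphisms $\Phi_q\in\SDiff(\TT^3)$ and a homeomorphism $\Phi\in\SHom^\tau(\TT^3)$ such that:
\begin{enumerate}[\rm(i)]
\item $\Phi_q\to\Phi$ and $\Phi_q^{-1}\to\Phi^{-1}$ in $C^\tau$.
\item $v_q:=(\Phi_q)_*v_0\to v$ in $C^\alpha$.
\item $\norm{v-v_0}_{H^{-1}}+\norm{\Phi-\Id}_{C^0}<\epsilon$.
\item The field $v$ has exactly one flow in
\[
C^0_{\rm loc}(\RR,C^{\tau^2}(\TT^3,\TT^3))\cap C^1_{\rm loc}(\RR,C^0(\TT^3,\TT^3))\,,
\]
namely $X_t:=\Phi\circ X^0_t\circ\Phi^{-1}$.
\item $\{v=0\}=\{v_0=0\}$.
\end{enumerate}
\end{theorem}

For $\tau>\sqrt{2/3}$ this is \cite[Theorem 1.1]{EPP}; the slightly larger range of $\tau$ comes at no cost. As in~\cite{EPP}, the exponent $\alpha$ is very small. Our argument gives $\alpha$ of order $(1-\tau)^2$, and we make no attempt to optimize it. We do not discuss the variant for toroidal domains that also appears in~\cite{EPP}.

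\subsection{Strategy of the proof and relation to existing results}

We use convex integration, in the form developed by De Lellis and Sz\'ekelyhidi~\cite{DS1,DS2} after Nash~\cite{Nash}. Three ideas are taken from~\cite{EPP}: each approximate solution is a pushforward of the previous one, the fastest oscillation is perpendicular both to the velocity and to its increment, and a shrinking neighborhood of the zeros is left untouched.

In~\cite{EPP}, one step of the iteration consists of 64 stages, along which the angles between the velocity and several local frames must be controlled. Each stage involves a fixed point argument, a correction of the Jacobian by the method of Dacorogna and Moser~\cite{DM}, and Besov estimates for compactly supported solutions of the divergence equation. The uniqueness of the flow requires further inductive bounds and a covering argument. The following observations allow us to dispense with all of this.
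\begin{enumerate}[\rm(1)]
\item \emph{One stage is enough.} We displace points along disjoint straight tubes, as in the Mikado flows of Daneri and Sz\'ekelyhidi~\cite{DaS}. The new feature is a striped cross section that turns with the local velocity. Since the tubes are disjoint and transverse to the velocity, the speed decreases at most by a fixed factor, however large the perturbation is. This makes the zero set easy to handle.
\item \emph{The diffeomorphism needs no correction.} It is the time-one map of a solenoidal field~$\xi$. Although $D\xi$ is large, the acceleration $\xi\cdot\nabla\xi$ is small in~$C^1$, so Taylor's formula in time gives all the estimates.
\item \emph{The new Reynolds stress is given by a formula.} Its oscillatory part is removed by subtracting an explicit divergence-free tensor.
\item \emph{Uniqueness is automatic.} A continuous solenoidal field has at most one flow of class $C^\beta$ with $\beta>\frac12$.
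\end{enumerate}

The method of~\cite{EPP} has been extended to the time-dependent ideal MHD equations in~\cite{EPP2} and by Giardi and Sz\'ekelyhidi~\cite{GS1,GS2}. The use of time-one maps of solenoidal displacement fields in convex integration is due to the latter authors, who work with nowhere vanishing magnetic fields and control these maps through adapted charts and Lie--Taylor expansions. Potentials as in~(3) go back to~\cite{DS1}. Observation~(4) is an application of the commutator argument of Constantin, E and Titi~\cite{CET}, in the form that is well known for passive scalars (see~\cite{DEIJ}). These references indicate the origin of the ideas; the proof below does not rely on any result from them.

Section~\ref{S.overview} states the inductive step. The objects it requires are defined in Section~\ref{S.construction} and estimated in Sections~\ref{S.diffeo}--\ref{S.stress}. Theorem~\ref{T.main} is deduced in Section~\ref{S.proof}. The Appendix proves two elementary lemmas.

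\section{Overview of the scheme}\label{S.overview}

Let $\cS^3$ be the space of symmetric $3\times3$ matrices. A \emph{subsolution} is a triple $(v,p,R)\in C^\infty(\TT^3,\RR^3\times\RR\times\cS^3)$ with
\[
\Div v=0\,,\qquad \Div(v\otimes v+p\,\Id-R)=0\,.
\]
We start from the subsolution $(v_0,0,v_0\otimes v_0)$, and we want to drive the Reynolds stress $R$ to zero by pushing $v$ forward.

Here is the idea, with $v$ and $R$ frozen to constants. If $\zeta$ is a unit vector and $\zeta\cdot\nabla f=0$, the shear $y\mapsto y+f(y)\zeta$ preserves volume and sends $v$ to $v+w$, where $w:=(v\cdot\nabla f)\zeta$. The quadratic term $w\otimes w$ is divergence-free and its mean is a multiple of $\zeta\otimes\zeta$, so a few shears with disjoint supports can cancel $R$ up to a pressure. To deal with the linear term $v\otimes w+w\otimes v$, we let $f$ oscillate with a large frequency $\mu$ in the direction $v\times\zeta$. This does not make $w$ larger, and it brings the linear term within $O(1/\mu)$ of a divergence-free tensor. For variable $v$ and $R$, we evaluate this pattern at $y=\lambda x$, with $\lambda$ much larger than all the other parameters.

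\subsection{Notation}

Matrices and higher derivatives carry the operator norm. We set $(\Div A)_i:=\partial_jA_{ij}$ and $a\odot b:=a\otimes b+b\otimes a$. For an integer $m\geq0$ we write $\norm f_m:=\sum_{j\le m}\sup|D^jf|$. For $\sigma\in(0,1)$, $\norm f_\sigma$ is the H\"older norm, which satisfies $\norm f_\sigma\le C\norm f_0^{1-\sigma}\norm f_1^\sigma$. All the diffeomorphisms we construct lift to maps of $\RR^3$ of the form $\Id+(\text{periodic})$, and their differences are measured on these lifts. The letter $C$ denotes absolute constants.

\subsection{Inductive hypotheses}

Only three properties are propagated.

\begin{definition}
Let $M^{-1}\le\delta\le M$. A subsolution $(v,p,R)$ is \emph{$(M,\delta)$-admissible} if
\begin{gather}
\norm v_1+\norm R_1\le M\,,\label{H1}\\
\norm R_0\le\delta^2\,,\label{H2}\\
R=v\otimes v\quad\text{on }\{|v|\le M^{-1}\}\,.\label{H3}
\end{gather}
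\end{definition}

\begin{proposition}\label{P.step}
There is an absolute constant $K\ge2$ with the following property. Let $(v,p,R)$ be an $(M,\delta)$-admissible subsolution with $M\ge K$, and let $\lambda\ge M^K$ be an integer. Then there are $\phi\in\SDiff(\TT^3)$ and a $(\lambda^2,2/M)$-admissible subsolution $(\tv,\tp,\tR)$ such that $\tv=\phi_*v$ and
\begin{alignat}{2}
&\norm{D(\phi^{\pm1})}_0\le M^K\,,\qquad&&\norm{\phi^{\pm1}-\Id}_0\le M^K/\lambda\,,\label{C1}\\
&\norm{\tv-v}_0\le K\delta\,,&&\norm{\tv-v}_{H^{-1}}\le M^K/\lambda\,,\label{C2}\\
&|\tv|\ge|v|/K\ \text{ on }\TT^3\,,\qquad&&\tv=0\ \text{ on }\{v=0\}\,.\label{C3}
\end{alignat}
\end{proposition}

This is proved in Sections~\ref{S.construction}--\ref{S.stress}. There, $A\preceq B$ means that $A\le M^nB$ for some absolute exponent~$n$; since $M\ge2$, this notation absorbs absolute constants. Neither these exponents nor the constants $C$ depend on~$K$. Only finitely many of them occur, and $K$ is taken large with respect to all of them. In particular, any quantity that is $\preceq\lambda^{-1}$ is bounded both by $M^K/\lambda$ and by~$M^{-4}$.

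\section{Construction of the diffeomorphism and of the subsolution}\label{S.construction}

\subsection{The building block}

In the next lemma, $e$ stands for the direction of the velocity and $Q$ for the normalized stress.

\begin{lemma}\label{L.block}
There are absolute constants $\rho>0$ and $c\in(0,1)$ with the following property. For each $\mu\ge1$ there are smooth maps $F(e,Q,y)\in\RR^3$ and $T(e,Q,y)\in\cS^3$, defined for $e\in\mathbb S^2$, $Q\in\cS^3$ with $|Q|\le1$, and $y\in\TT^3$, whose $C^m$ norms are at most $C_m\mu^m$ and which satisfy, with $W:=(D_yF)e$:
\begin{enumerate}[\rm(a)]
\item $(D_yF)F=0$ and $(D_yF)^2=0$.
\item As functions of $y$, the fields $F$, $T$ and $W\otimes W-\rho\,\Id+Q$ are divergence-free and have zero mean.
\item $|W|\le C$ and $|e\odot W-T|\le C/\mu$.
\item $|e+sW|\ge c$ for all $s\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Directions.} Let $\Lambda_1$ and $\Lambda_2$ be the sets of six unit vectors obtained by normalizing, respectively,
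\[
(1,\pm1,0),\ (1,0,\pm1),\ (0,1,\pm1)\quad\text{and}\quad(-1,7,0),\ (7,1,0),\ (3,4,\pm5),\ (-4,3,\pm5)\,.
\]
The second set is a rotation of the first, and no two vectors in $\Lambda:=\Lambda_1\cup\Lambda_2$ are parallel. For $i=1,2$, the matrices $\zeta\otimes\zeta$ with $\zeta\in\Lambda_i$ form a basis of $\cS^3$ and add up to $2\,\Id$. Hence, if $\rho$ is large enough, the coordinates $\gamma_\zeta(Q)$ of $\rho\,\Id-Q$ in either basis are affine functions that are at least~$1$ for $|Q|\le1$. Choose $\omega_1,\omega_2\in C^\infty(\mathbb S^2)$ with $\omega_1^2+\omega_2^2=1$ and $\omega_i=0$ near $\pm\Lambda_i$. For $\zeta\in\Lambda_i$, put $a_\zeta(e,Q):=\omega_i(e)\gamma_\zeta(Q)^{1/2}$. Then, for some $c\in(0,1)$,
\begin{equation}\label{E.dirs}
\sum_{\zeta\in\Lambda}a_\zeta^2\,\zeta\otimes\zeta=\rho\,\Id-Q\,,\qquad a_\zeta=0\ \text{ if }|e\times\zeta|\le c\,.
\end{equation}

\emph{Tubes.} Each $\zeta\in\Lambda$ is the direction of a closed geodesic of $\TT^3$, whose length we call $L_\zeta$. After generic translations these twelve curves are disjoint. Fix $r_0>0$ so that their $r_0$-neighborhoods are disjoint embedded tubes. On the tube with direction $\zeta$, let $z(y)\in\zeta^\perp$ be the displacement of $y$ from the axis. Fix a nonzero radial function $\psi\in C^\infty_c(\{|z|<r_0\})$ on the plane, and set $g(y):=\psi(z(y))$.

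\emph{Stripes.} For $e\ne\pm\zeta$, let $k:=e\times\zeta/|e\times\zeta|$. Define
\[
f_\zeta:=g\sin(\mu k\cdot z)\,,\qquad u_\zeta:=-\mu^{-1}(e\cdot\nabla g)\cos(\mu k\cdot z)
\]
on the tube, and extend these functions by zero. They are constant in the direction~$\zeta$, and $f_\zeta$ has zero mean because it is odd in $z$. Since $\nabla(k\cdot z)=k$ is orthogonal to~$e$,
\[
h_\zeta:=e\cdot\nabla f_\zeta=(e\cdot\nabla g)\sin(\mu k\cdot z)\,.
\]
For the same reason, the field
\[
Z_\zeta:=(k\cdot\nabla u_\zeta)\,e-(e\cdot\nabla u_\zeta)\,k
\]
satisfies $|Z_\zeta-h_\zeta e|\le C/\mu$. This field is divergence-free, has zero mean and is constant in the direction $\zeta$. By the radial symmetry of $\psi$,
\[
\norm{h_\zeta}_{L^2}^2=|e\times\zeta|^2\,L_\zeta\int_{\RR^2}(\partial_1\psi)^2\sin^2(\mu z_2)\,dz\,.
\]
The last integral is a positive continuous function of $\mu\ge1$ with a positive limit at infinity. In view of~\eqref{E.dirs}, the coefficient $d_\zeta(e,Q):=a_\zeta/\norm{h_\zeta}_{L^2}$ is therefore smooth, vanishes for $|e\times\zeta|\le c$, and is bounded in every $C^m$ uniformly in~$\mu$. We set
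\[
F:=\sum_{\zeta\in\Lambda}d_\zeta f_\zeta\,\zeta\,,\qquad T:=\sum_{\zeta\in\Lambda}d_\zeta\,Z_\zeta\odot\zeta\,,\qquad\text{so that}\qquad W=\sum_{\zeta\in\Lambda}d_\zeta h_\zeta\,\zeta\,.
\]

Each derivative in $(e,Q,y)$ costs at most a factor $\mu$, which gives the $C^m$ bounds. On each tube only one summand is present, and $D_yF=d_\zeta\,\zeta\otimes\nabla f_\zeta$ with $\zeta\cdot\nabla f_\zeta=0$. This proves (a) and shows that $\Div_yF=0$. The tensors $Z_\zeta\odot\zeta$ and $W\otimes W=\sum d_\zeta^2h_\zeta^2\,\zeta\otimes\zeta$ are divergence-free too, and the mean of the latter is $\rho\,\Id-Q$ by~\eqref{E.dirs}. This proves (b). Property (c) follows from $|h_\zeta|\le C$ and $|Z_\zeta-h_\zeta e|\le C/\mu$. Finally, (d) is trivial where $W=0$. Elsewhere $W$ is parallel to some $\zeta$ with $|e\times\zeta|>c$, so $|e+sW|\ge|(e+sW)\times\zeta|>c$.
\end{proof}

\subsection{The two-scale profiles}

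Let $(v,p,R)$ and $\lambda$ be as in Proposition~\ref{P.step}. Let $\bar v,\bar R$ be the convolutions of $v,R$ with a standard nonnegative mollifier of radius $M^{-12}$. Then $|\bar v|\le M$, $|\bar R|\le\delta^2$ and
\begin{equation}\label{E.moll}
\norm{v-\bar v}_0+\norm{R-\bar R}_0\le M^{-11}\,,\qquad\norm{\bar v}_5+\norm{\bar R}_5\preceq1\,.
\end{equation}
Fix $\chi_0\in C^\infty(\RR,[0,1])$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $\chi:=\chi_0(M|\bar v|)$ and $E:=\supp\chi$, so that
\begin{equation}\label{E.cutoff}
|\bar v|\ge\frac1{4M}\ \text{ on }E\,,\qquad|v|\le\frac1M\ \text{ on }\{\chi\ne1\}\,.
\end{equation}

We apply Lemma~\ref{L.block} with $\mu:=M^5$, and from now on we evaluate $F,T,W$ at $e:=\bar v(x)/|\bar v(x)|$ and $Q:=\bar R(x)/\delta^2$. Define smooth functions on $\TT^3\times\TT^3$ by
\[
G(x,y):=\frac{\chi\delta}{|\bar v|}\,F\,,\qquad S(x,y):=\chi\delta|\bar v|\,T+\chi^2\delta^2\,(W\otimes W-\rho\,\Id+Q)\,,
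\]
both being zero for $x\notin E$. By the chain rule, \eqref{E.moll}, \eqref{E.cutoff} and $M^{-1}\le\delta\le M$, we have $\norm G_5+\norm S_5\preceq1$.

Given a function $A(x,y)$, we write $A^\lambda(x):=A(x,\lambda x)$. Note that $\norm{A^\lambda}_m\le C\lambda^m\norm A_m$ for $m\le2$. The leading terms in our estimates will be
\[
N:=(D_yG)^\lambda\,,\qquad w:=N\bar v=\chi\delta\,W^\lambda\,.
\]
By Lemma~\ref{L.block} and~\eqref{E.cutoff},
\begin{equation}\label{E.Nw}
N^2=0\,,\qquad\norm N_0\le C\delta M\mu\le CM^7\,,\qquad\norm w_0\le C\delta\,.
\end{equation}

\subsection{The diffeomorphism and the new subsolution}

By Lemma~\ref{L.block}(b), $G$ and $S$ are divergence-free and have zero mean in $y$. Lemma~\ref{L.corrector} then provides correctors $G',S'$, which vanish for $x\notin E$ and satisfy $\norm{G'}_3+\norm{S'}_3\preceq1$, such that the vector field and the symmetric tensor
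\[
\xi:=\lambda^{-1}(G+\lambda^{-1}G')^\lambda\,,\qquad\Sigma:=(S+\lambda^{-1}S')^\lambda
\]
are divergence-free on $\TT^3$. Let $\phi_t$ be the flow of $\xi$, and let $\phi:=\phi_1\in\SDiff(\TT^3)$. We define
\begin{equation}\label{E.new}
\begin{gathered}
\tv:=\phi_*v\,,\qquad\tp:=p-\rho\chi^2\delta^2\,,\\
\tR:=R+\tv\otimes\tv-v\otimes v-\rho\chi^2\delta^2\,\Id-\Sigma\,.
\end{gathered}
\end{equation}
This is a subsolution, because $\phi$ preserves volume and
\[
\tv\otimes\tv+\tp\,\Id-\tR=(v\otimes v+p\,\Id-R)+\Sigma\,.
\]
Moreover, $\chi$, $\xi$ and $\Sigma$ vanish on the open set $\TT^3\setminus E$, so
\begin{equation}\label{E.outside}
(\tv,\tR)=(v,R)\quad\text{on }\TT^3\setminus E\,.
\end{equation}

\section{Estimates for the diffeomorphism}\label{S.diffeo}

Together with~\eqref{E.Nw}, the following lemma gives~\eqref{C1}.

\begin{lemma}\label{L.diffeo}
We have
\[
\norm{\phi^{\pm1}-\Id}_0+\norm{D(\phi^{\pm1})-(\Id\pm N)}_0\preceq\lambda^{-1}\,,\qquad\norm{D^2\phi}_0\preceq\lambda\,.
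\]
\end{lemma}

\begin{proof}
Let $\widehat G:=G+\lambda^{-1}G'$ and $A:=D_yG'+D_x\widehat G$. Then $D\xi=N+\lambda^{-1}A^\lambda$ and $\norm A_2\preceq1$. Since $(D_yG)G=0$ by Lemma~\ref{L.block}(a), the acceleration $B:=(D\xi)\xi$ equals
\[
B=\lambda^{-2}\big((D_yG)G'+A\widehat G\big)^\lambda\,.
\]
Consequently, for $m=0,1,2$,
\begin{equation}\label{E.xi}
\norm\xi_m\preceq\lambda^{m-1}\,,\qquad\norm{D\xi-N}_0\preceq\lambda^{-1}\,,\qquad\norm B_m\preceq\lambda^{m-2}\,.
\end{equation}
In particular, $\norm{DB}_0\le1$ and $\norm{\phi^{\pm1}-\Id}_0\le\norm\xi_0\preceq\lambda^{-1}$.

As $\partial_t^2\phi_t=B\circ\phi_t$, Taylor's formula reads
\begin{equation}\label{E.Taylor}
\phi_t=\Id+t\xi+\int_0^t(t-s)\,B\circ\phi_s\,ds\,.
\end{equation}
Let $m_j:=\sup_{|t|\le1}\norm{D^j\phi_t}_0$, which is finite. Differentiating~\eqref{E.Taylor} once and twice in space, we obtain
\[
m_1\le1+\norm\xi_1+\tfrac12m_1\,,\qquad m_2\le\norm\xi_2+\norm B_2\,m_1^2+\tfrac12m_2\,.
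\]
Hence $m_1\preceq1$ and $m_2\preceq\lambda$. Using~\eqref{E.Taylor} again,
\[
\norm{D\phi_{\pm1}-(\Id\pm D\xi)}_0\le\norm B_1\,m_1\preceq\lambda^{-1}\,.
\]
Since $\phi_{\pm1}=\phi^{\pm1}$, the lemma follows from~\eqref{E.xi}.
\end{proof}

\section{Estimates for the velocity}\label{S.velocity}

\begin{lemma}\label{L.velocity}
The field $\tv$ satisfies \eqref{C2} and \eqref{C3}. Moreover,
\begin{equation}\label{E.tv}
\norm{\tv}_1\preceq\lambda\,,\qquad\norm{\tv-\bar v-w}_0\le CM^{-4}\,,\qquad|\tv|\ge\frac c{8M}\ \text{ on }E\,.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L.diffeo} and the chain rule give $\norm{\tv}_0\preceq1$ and $\norm{\tv}_1\preceq\lambda$. By the definition of the pushforward, $D(\phi^{-1})\,\tv=v\circ\phi^{-1}$. Therefore Lemma~\ref{L.diffeo} and~\eqref{H1} yield
\[
\norm{(\Id-N)\tv-v}_0\preceq\lambda^{-1}\,.
\]
We multiply by $\Id+N$ and use $N^2=0$ to get
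\begin{equation}\label{E.push}
\norm{\tv-v-Nv}_0\preceq\lambda^{-1}\,.
\end{equation}
Since $v+Nv=\bar v+w+(\Id+N)(v-\bar v)$, the second bound in~\eqref{E.tv} follows from~\eqref{E.moll} and~\eqref{E.Nw}. As $\delta\ge M^{-1}$, it implies $\norm{\tv-v}_0\le C\delta$. Next, $(D\xi)v=\Div(\xi\otimes v)$ because $v$ is solenoidal. So, by~\eqref{E.xi} and~\eqref{E.push},
\[
\norm{\tv-v}_{H^{-1}}\le C\norm{\xi\otimes v}_0+C\norm{\tv-v-(D\xi)v}_0\preceq\lambda^{-1}\,.
\]
This proves~\eqref{C2}.

On $E$ we have $|\bar v+w|\ge c|\bar v|$ by Lemma~\ref{L.block}(d). Since $|\bar v|\ge1/(4M)$ there and $M\geq K$ is large,
\[
|\tv|\ge c|\bar v|-CM^{-4}\ge\frac c2|\bar v|\ge\max\Big\{\frac c4|v|,\frac c{8M}\Big\}\quad\text{on }E\,.
\]
Outside $E$ we have $\tv=v$, and $v$ has no zeros in $E$ by~\eqref{E.moll} and~\eqref{E.cutoff}. This gives~\eqref{C3} and the last bound in~\eqref{E.tv}.
\end{proof}

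\section{Estimates for the Reynolds stress}\label{S.stress}

The next lemma completes the proof of Proposition~\ref{P.step}.

\begin{lemma}
The subsolution $(\tv,\tp,\tR)$ is $(\lambda^2,2/M)$-admissible.
\end{lemma}

\begin{proof}
Clearly $\lambda^{-2}\le2/M\le\lambda^2$. We know that $\norm{\tv}_0+\norm\chi_1\preceq1$ and $\norm{\tv}_1+\norm\Sigma_1\preceq\lambda$. By~\eqref{E.new}, it follows that $\norm{\tv}_1+\norm{\tR}_1\preceq\lambda$. This sum is then at most $M^K\lambda\le\lambda^2$, which is the new~\eqref{H1}.

Let us write $\approx$ for equality up to an error bounded by $CM^{-3}$. The fields $v,\bar v,w,\tv$ are bounded by $CM$, so~\eqref{E.moll} and~\eqref{E.tv} give
\[
\tv\otimes\tv-v\otimes v\approx\bar v\odot w+w\otimes w\,.
\]
On the other hand, by Lemma~\ref{L.block}(c) and the bound $\delta|\bar v|/\mu\le M^{-3}$,
\[
\Sigma\approx S^\lambda\approx\bar v\odot w+w\otimes w-\rho\chi^2\delta^2\,\Id+\chi^2\bar R\,.
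\]
Inserting both relations in~\eqref{E.new}, we find
\[
\tR\approx R-\chi^2\bar R\approx(1-\chi^2)R\,.
\]
Where $\chi\ne1$ we have $|R|=|v|^2\le M^{-2}$, by~\eqref{E.cutoff} and~\eqref{H3}. Thus $\norm{\tR}_0\le M^{-2}+CM^{-3}\le(2/M)^2$, which is the new~\eqref{H2}.

Finally, suppose that $|\tv(x)|\le\lambda^{-2}$. Since $\lambda^{-2}<c/(8M)$, the last bound in~\eqref{E.tv} shows that $x\notin E$. By~\eqref{E.outside} and~\eqref{H3}, we have $\tR=R=v\otimes v=\tv\otimes\tv$ at~$x$. This is the new~\eqref{H3}.
\end{proof}

\section{Proof of Theorem 1.1}\label{S.proof}

Let $\sigma:=(1+\tau)/2$ and set
\[
b:=\Big\lceil\frac{K+2}{1-\sigma}\Big\rceil\,,\qquad\alpha:=\frac1{5b^2}\,.
\]
These numbers depend only on $\tau$. Let $p_0:=0$, $R_0:=v_0\otimes v_0$ and $\delta_0:=1+\norm{v_0}_0$. The subsolution $(v_0,p_0,R_0)$ is $(M_0,\delta_0)$-admissible for every sufficiently large integer $M_0\ge K$. Define
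\[
M_{q+1}:=M_q^{2b}\,,\qquad\delta_{q+1}:=2/M_q\,,
\]
and note that $\sum_{j\ge q}M_j^{-1}\le2/M_q$. We apply Proposition~\ref{P.step} repeatedly, with $\lambda=M_q^b$ at step~$q$. This produces $(M_q,\delta_q)$-admissible subsolutions $(v_q,p_q,R_q)$ and maps $\varphi_q\in\SDiff(\TT^3)$ with $v_{q+1}=(\varphi_q)_*v_q$. Setting $\Phi_0:=\Id$ and $\Phi_{q+1}:=\varphi_q\circ\Phi_q$, we have $v_q=(\Phi_q)_*v_0$.

\subsubsection*{Proof of {\rm(i)}}
Since $M_q^{K+1}\le M_{q+1}$, induction and~\eqref{C1} give $\norm{D(\Phi_q^{\pm1})}_0\le M_q$. Using~\eqref{C1} once more,
\[
\norm{\Phi_{q+1}^{\pm1}-\Phi_q^{\pm1}}_0\le M_q^{K+1-b}\,,\qquad\norm{\Phi_{q+1}^{\pm1}-\Phi_q^{\pm1}}_1\le CM_q^{K+1}\,.
\]
By interpolation,
\begin{equation}\label{E.Phi}
\norm{\Phi_{q+1}^{\pm1}-\Phi_q^{\pm1}}_\sigma\le CM_q^{K+1-b(1-\sigma)}\le C/M_q\,.
\end{equation}
Hence $\Phi_q$ and $\Phi_q^{-1}$ converge in $C^\sigma$, and so in $C^\tau$. By uniform convergence, the limits $\Phi$ and $\Phi^{-1}$ are inverse to each other and preserve volume.

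\subsubsection*{Proof of {\rm(ii)}}
For $q\ge1$, \eqref{C2} and~\eqref{H1} give
\begin{equation}\label{E.vq}
\norm{v_{q+1}-v_q}_0\le2K/M_{q-1}\,,\qquad\norm{v_{q+1}-v_q}_1\le2M_{q+1}=2M_{q-1}^{4b^2}\,.
\end{equation}
Therefore $\norm{v_{q+1}-v_q}_\alpha\le CKM_{q-1}^{-1+\alpha(1+4b^2)}$. The exponent is negative, so $v_q$ converges in $C^\alpha$ to a solenoidal field $v$. As $R_q\to0$ uniformly, testing the subsolution equation against smooth solenoidal fields shows that $v$ is a weak steady Euler flow.

\subsubsection*{Proof of {\rm(iii)}}
By~\eqref{C2}, $\norm{v_{q+1}-v_q}_{H^{-1}}\le M_q^{K-b}\le1/M_q$. Summing this bound and~\eqref{E.Phi} over $q$, we obtain
\[
\norm{v-v_0}_{H^{-1}}+\norm{\Phi-\Id}_0\le C/M_0\,,
\]
which is less than $\epsilon$ if $M_0$ is large.

\subsubsection*{Proof of {\rm(iv)}}
The maps $X_t=\Phi\circ X^0_t\circ\Phi^{-1}$ form a group of volume-preserving homeomorphisms. The flow of $v_q$ is $X^q_t:=\Phi_q\circ X^0_t\circ\Phi_q^{-1}$, and it converges to $X_t$ uniformly for $t$ in bounded sets. Passing to the limit in $X^q_t=\Id+\int_0^tv_q\circ X^q_s\,ds$, we see that $X_t$ is a flow of~$v$.

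Since $\Phi^{\pm1}\in C^\sigma$, the maps $X_t$ are bounded in $C^{\sigma^2}$ for $t$ in bounded sets. They depend continuously on $t$ in $C^0$, hence also in $C^{\tau^2}$ by interpolation. Uniqueness in this class follows from Lemma~\ref{L.unique}, because $\tau^2>\frac12$.

\subsubsection*{Proof of {\rm(v)}}
If $v_0(x)=0$, then $v_q(x)=0$ for all $q$ by~\eqref{C3}, so $v(x)=0$. If $v_0(x)\ne0$, then~\eqref{C3} and~\eqref{E.vq} give, for all $q\geq1$,
\[
|v(x)|\ge|v_q(x)|-\norm{v-v_q}_0\ge K^{-q}|v_0(x)|-4K/M_{q-1}\,.
\]
The right-hand side is positive for large $q$, because $M_q=M_0^{(2b)^q}$ grows faster than any exponential. The theorem is proved.\qed

\appendix

\section{Two auxiliary results}

The first lemma turns a profile that is divergence-free in the fast variable into an exactly divergence-free field, without enlarging its support in the slow variable.

\begin{lemma}\label{L.corrector}
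Let $V$ be $\RR^3$ or $\cS^3$, and let $A\in C^\infty(\TT^3\times\TT^3,V)$ satisfy $\Div_yA=0$ and $\int A(x,y)\,dy=0$. Assume that $A(x,\cdot)=0$ for $x$ outside a closed set~$E$. Then for each integer $\lambda\ge1$ there is $A'\in C^\infty(\TT^3\times\TT^3,V)$, vanishing for $x\notin E$, such that
\[
\norm{A'}_3\le C\norm A_5\,,\qquad\Div\big[(A+\lambda^{-1}A')^\lambda\big]=0\,.
\]
\end{lemma}

\begin{proof}
For a $V$-valued function $P$ on $\TT^3$, set
\[
\mathcal LP:=\begin{cases}\Delta P-\nabla\Div P&\text{if }V=\RR^3,\\ \Delta P-D(\Div P)-(D(\Div P))^{t}+(\Div\Div P)\,\Id&\text{if }V=\cS^3.\end{cases}
\]
In both cases $\mathcal LP$ takes values in $V$, and a direct computation gives $\Div\mathcal LP=0$.

Now let $P(x,y):=\Delta_y^{-1}A(x,y)$. Since $\Delta_y^{-1}$ is the convolution in $y$ with an integrable kernel, we have $\norm P_5\le C\norm A_5$, $\Div_yP=0$, and $P=0$ for $x\notin E$. In particular, $\mathcal L_yP=\Delta_yP=A$. By the chain rule,
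\[
\lambda^{-2}\mathcal L(P^\lambda)=(A+\lambda^{-1}A')^\lambda\,,
\]
where $A'$ collects the terms with at least one derivative in $x$. It is $V$-valued, and its entries are linear combinations of second derivatives of $P$ with coefficients bounded independently of~$\lambda$.
\end{proof}

The second lemma rests on the commutator argument of~\cite{CET}.

\begin{lemma}\label{L.unique}
Let $v\in C^0(\TT^3,\RR^3)$ be solenoidal and let $\beta\in(\frac12,1)$. Then $v$ has at most one flow that is bounded in $C^\beta$ on bounded time intervals.
\end{lemma}

\begin{proof}
Let $X_t,Y_t$ be two such flows and let $f,g\in C^\infty(\TT^3)$. Since $X_t$ preserves volume and $X_t^{-1}=X_{-t}$,
\[
\frac d{dt}\int(f\circ X_t)\,g=\frac d{dt}\int f\,(g\circ X_{-t})=-\int f\,\big((v\cdot\nabla g)\circ X_{-t}\big)=-\int(f\circ X_t)\,v\cdot\nabla g\,.
\]
The same holds for $Y_t$. Thus $\theta:=f\circ X_t-f\circ Y_t$ is a weak solution of $\partial_t\theta=\Div(\theta v)$ that vanishes at $t=0$ and is bounded in $C^\beta$ on bounded time intervals.

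Let a subscript $r$ denote convolution in space with a standard mollifier $\eta_r$ of radius~$r$. Then $\partial_t\theta_r=\Div(\theta v)_r$. Since $\Div v_r=0$,
\[
\frac12\frac d{dt}\int\theta_r^2=-\int\big[(\theta v)_r-\theta_rv_r\big]\cdot\nabla\theta_r\,.
\]
At a point $x$, the bracket equals $\int\eta_r(x-y)\,(\theta(y)-\theta_r(x))\,v(y)\,dy$, so it is at most $Cr^\beta\norm\theta_\beta\norm v_0$. Moreover, $|\nabla\theta_r|\le Cr^{\beta-1}\norm\theta_\beta$. Integrating in time, we get $\int\theta_r(t)^2=O(r^{2\beta-1})$ for each $t$. Letting $r\to0$ gives $\theta=0$. As $f$ is arbitrary, $X_t=Y_t$.
\end{proof}

\end{document}
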